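# A SHORT PROOF OF THE ASYMPTOTIC OPTIMALITY OF EQUIVALENCE TESTS

Claude

*Autonomous unpublished manuscript*

Romano (2005) determined the largest local asymptotic power of a test of $|g(\theta)|\ge\delta n^{-1/2}$ against $|g(\theta)|<\delta n^{-1/2}$ in a quadratic mean differentiable model, and showed that a plug-in test attains it. His proof represents an arbitrary sequence of tests by a test in a limiting normal experiment, and then solves a multivariate normal testing problem. We give a direct proof. A weighted sum of three error probabilities is bounded below by an expected minimum of likelihood ratios. Fatou's lemma carries the bound to the limit, where it is evaluated by drawing one chord of a concave curve. No representation theorem, contiguity argument or finite sample optimality theorem is used.

**1. Introduction.** Let $X_1,\ldots,X_n$ be a sample from $P_\theta$, $\theta\in\Omega\subset\mathbb R^k$, and let $g$ be a real function on $\Omega$. An equivalence test seeks to establish that $|g(\theta)|$ is below a given margin. When the margin is $\delta n^{-1/2}$, both ends of the equivalence interval affect the limiting power. Romano ([9], Theorem 3.1) found the best limiting power in this setting, simultaneously for all local alternatives. Our purpose is to give a simpler proof of his theorem. The mechanism is visible in a special case.

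EXAMPLE 1.1 (*A single normal observation*). Let $f_t$ be the $N(t,1)$ density, and test $|t|\ge\delta$ against $t=0$. For any test $\phi$ and any $A\ge0$,
$$E_0(1-\phi)+A\,E_\delta\phi+A\,E_{-\delta}\phi\ \ge\ \int\min\{f_0,\ Af_\delta+Af_{-\delta}\}.$$
The ratio $(f_\delta+f_{-\delta})/f_0$ is proportional to $\cosh(\delta x)$. Given $C>0$, we can therefore choose $A$ so that the test rejecting on $[-C,C]$ gives equality. That test is then most powerful at its level.

The right-hand side of this inequality does not involve the test. For a sequence of models it is thus enough to take limits of likelihood ratios, and the tests themselves need never converge.

The proof in [9], also presented in [7], Section 13.5.2, is the only earlier proof known to us. It uses the asymptotic representation theorem ([11], Theorem 15.1), which builds a randomized test in the limit experiment from a subsequence of the given tests. It then derives a uniformly most powerful (UMP) multivariate normal test, in four cases, by means of a least favorable distribution. Attainment of the bound is shown by contiguity. We dispense with all three steps, and keep only the usual expansion of the log likelihood ratio from which they start.

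The individual ideas are classical. The inequality in Example 1.1 is the elementary half of the generalized Neyman–Pearson lemma. Matching a mixture of the two boundary densities to the alternative at the two critical points comes from the theory of exponential families ([7], Sections 3.6 and 3.7). It is also Case 1 in the proof of Theorem 2.1 of [9], and our Lemma 2.1 is a geometric form of it. The least favorable direction goes back to Stein [10]; Choi, Hall and Schick [2] use it with the Neyman–Pearson lemma for one-sided and unbiased two-sided problems. Lower semicontinuity of Bayes risks is a basic principle of Le Cam [6], and our attainment argument is a special case of the proof of his third lemma. What is offered here is a combination of these ideas that needs only three parameter sequences and one integral.

Among related results, Janssen [4] treats semiparametric equivalence tests under a similarity condition, and Möllenhoff et al. [8] apply the normal UMP test in mixed effects models. Boundary mixtures also appear in recent work of Koobs and Koning [5] on finite sample e-values, and of Hait [3] on minimax classification in the normal limit experiment.

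Section 2 evaluates the integral, and Section 3 proves the theorem.

**2. A finite sample identity.** Fix $0<\alpha<1$. Write $\Phi$ for the standard normal c.d.f., $z_p$ for its $p$th quantile, and $f_t$ for the $N(t,\sigma^2)$ density, where $\sigma>0$. For $d>0$, define $C=C(\alpha,d,\sigma)>0$ by $\int_{-C}^{C}f_d=\alpha$, and put
$$\beta_d(t)=\int_{-C}^{C}f_t=\Phi\Big(\frac{C-t}{\sigma}\Big)-\Phi\Big(\frac{-C-t}{\sigma}\Big).\tag{1}$$
The function $\beta_d$ is even, and $\beta_d(\pm d)=\alpha$.

LEMMA 2.1. *If $|m|<d$, there are constants $A,B\ge0$ such that*
$$\int\min\{f_m,\ Af_d+Bf_{-d}\}=1-\beta_d(m)+(A+B)\alpha.\tag{2}$$

PROOF. The ratio $r(x)=f_d(x)/f_{-d}(x)=e^{2dx/\sigma^2}$ is increasing, and
$$f_m/f_{-d}=\kappa r^\lambda,\qquad\text{where }\kappa>0\text{ and }\lambda=\frac{d+m}{2d}\in(0,1).$$
Let $Ay+B$ be the line meeting the increasing concave curve $\kappa y^\lambda$, $y\ge0$, at $y=r(-C)$ and $y=r(C)$. It lies below the curve between these points and above it elsewhere. Its slope $A$ is positive, and comparison at $y=0$ gives $B\ge0$.

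Put $y=r(x)$ and multiply by $f_{-d}(x)$. This shows that the minimum in (2) equals $Af_d+Bf_{-d}$ on $[-C,C]$ and $f_m$ outside it. Now integrate. □

REMARK 2.1. The integral $\int_{-c}^cf_d$ is continuous in $(c,d,\sigma)$ and increases strictly from 0 to 1 in $c$. Hence $C(\alpha,d,\sigma)$ is well defined and continuous in $(d,\sigma)$. The triangle inequality gives $C(\alpha,d,\sigma)\le d+\sigma z_{(1+\alpha)/2}$. We set $C(\alpha,d,0)=d$.

REMARK 2.2. For $t>0$ we have $\beta_d'(t)=f_0(C+t)-f_0(C-t)<0$. Thus $\beta_d(t)\le\alpha$ for $|t|\ge d$, and $\beta_d(t)>\alpha$ for $|t|<d$.

**3. Asymptotic optimality.** Let $\Omega$ be open, and let $P_\theta$ have density $p_\theta$ with respect to a measure $\mu$. Quadratic mean differentiability (q.m.d.) at $\theta_0$ means that
$$\int\big(\sqrt{p_{\theta_0+u}}-\sqrt{p_{\theta_0}}-u^\top\eta\big)^2\,d\mu=o(|u|^2),\qquad u\to0,$$
for some square integrable vector function $\eta$. The information matrix and the normalized score are
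$$I(\theta_0)=4\int\eta\eta^\top d\mu,\qquad Z_n=2n^{-1/2}\sum_{i=1}^n\frac{\eta(X_i)}{\sqrt{p_{\theta_0}(X_i)}}.$$
Below, $\Rightarrow$ and $o_P(1)$ always refer to sampling from $P_{\theta_0}$.

Apart from Slutsky's theorem, the continuous mapping theorem and the delta method, we use two facts. Neither concerns tests.

*Likelihood expansion* ([7], Theorem 12.2.3; [11], Theorem 7.2). If the model is q.m.d. at $\theta_0$, then $Z_n\Rightarrow Z\sim N(0,I(\theta_0))$ and, whenever $u_n\to u$,
$$\log\prod_{i=1}^n\frac{p_{\theta_0+u_nn^{-1/2}}(X_i)}{p_{\theta_0}(X_i)}=u^\top Z_n-\tfrac12u^\top I(\theta_0)u+o_P(1).\tag{3}$$

*Fatou's lemma.* If $Y_n\ge0$ and $Y_n\Rightarrow Y$, then $\liminf EY_n\ge EY$. Indeed, $EY_n\ge E\min(Y_n,K)\to E\min(Y,K)$, and we may let $K\to\infty$.

3.1. *The power bound and its attainment.* Let $g$ be differentiable, with row gradient $\dot g$. Fix $\delta>0$, and take the null hypothesis to be
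$$\Omega_{0,n}=\{\theta\in\Omega:|g(\theta)|\ge\delta n^{-1/2}\}.$$

THEOREM 3.1 (Romano [9]). *Let $g(\theta_0)=0$, and let the model be q.m.d. at $\theta_0$ with $I(\theta_0)$ nonsingular. Define $\beta_\delta$ by (1), using*
$$\sigma^2=\dot g(\theta_0)I^{-1}(\theta_0)\dot g(\theta_0)^\top>0.$$

(i) *If the tests $\phi_n$ satisfy $\limsup_n\sup_{\theta\in\Omega_{0,n}}E_\theta\phi_n\le\alpha$, then for every $h$ with $|\dot g(\theta_0)h|=\delta'<\delta$,*
$$\limsup_{n\to\infty}E_{\theta_0+hn^{-1/2}}\phi_n\le\beta_\delta(\delta').\tag{4}$$

(ii) *Suppose that $I$ and $\dot g$ are continuous at $\theta_0$, and that*
$$n^{1/2}(\hat\theta_n-\theta_0)=I^{-1}(\theta_0)Z_n+o_P(1).\tag{5}$$
*Put $\hat\sigma_n^2=\dot g(\hat\theta_n)I^{-1}(\hat\theta_n)\dot g(\hat\theta_n)^\top$. Let $T_n$ be $n^{1/2}g(\hat\theta_n)$, or any other statistic with*
$$T_n=\dot g(\theta_0)I^{-1}(\theta_0)Z_n+o_P(1).\tag{6}$$
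*Let $\phi_n^*$ reject when $|T_n|\le C(\alpha,\delta,\hat\sigma_n)$; strict inequality may be used instead. Then, for every $h\in\mathbb R^k$,*
$$E_{\theta_0+hn^{-1/2}}\phi_n^*\to\beta_\delta(\dot g(\theta_0)h).\tag{7}$$
*Hence $\phi_n^*$ attains (4), and its limiting rejection probability is at most $\alpha$ when $|\dot g(\theta_0)h|\ge\delta$.*

*At a fixed $\theta$ with $g(\theta)\ne0$ where the assumptions on $I$, $\dot g$ and $\hat\theta_n$ also hold, the test based on $n^{1/2}g(\hat\theta_n)$ has rejection probability tending to zero. So does the test based on any $T_n$ with $|T_n|\to\infty$ in $P_\theta$-probability.*

PROOF. Write $I=I(\theta_0)$ and $\dot g=\dot g(\theta_0)$. Fix any $h$, and put
$$m=\dot gh,\qquad v=I^{-1}\dot g^\top/\sigma^2,\qquad w=h-mv,\qquad\theta_{n,t}=\theta_0+n^{-1/2}(w+tv).$$
Then $\theta_{n,m}=\theta_0+hn^{-1/2}$. Since $\dot gv=1$ and $\dot gw=0$, we have $n^{1/2}g(\theta_{n,t})\to t$.

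Write $E_{n,t}$ for expectation under $\theta_{n,t}$, and $L_{n,t}=\prod_ip_{\theta_{n,t}}(X_i)/p_{\theta_0}(X_i)$. Discarding the samples at which the denominator vanishes gives
$$E_{n,t}\psi\ge E_{\theta_0}(\psi L_{n,t})\qquad\text{for every statistic }\psi\ge0.\tag{8}$$

Let $S=\dot gI^{-1}Z$ and $R=\exp(w^\top Z-\frac12w^\top Iw)$. Then $S$ has density $f_0$ and $ER=1$. The two are independent, because $\operatorname{Cov}(S,w^\top Z)=\dot gw=0$. Also $v^\top Z=S/\sigma^2$, $w^\top Iv=0$ and $v^\top Iv=1/\sigma^2$. Thus (3) yields
$$L_{n,t}\Rightarrow R\exp\Big(\frac{tS}{\sigma^2}-\frac{t^2}{2\sigma^2}\Big)=R\,\frac{f_t(S)}{f_0(S)},\tag{9}$$
jointly for finitely many $t$, and jointly with $Z_n\Rightarrow Z$.

*Part* (i). Here $|m|=\delta'<\delta$. Take $d>\delta$, so that $\theta_{n,\pm d}\in\Omega_{0,n}$ for large $n$, and take $A,B$ from Lemma 2.1. By (8), and since $0\le\phi_n\le1$,
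$$E_{n,m}(1-\phi_n)+A\,E_{n,d}\phi_n+B\,E_{n,-d}\phi_n\ \ge\ E_{\theta_0}\min\{L_{n,m},\ AL_{n,d}+BL_{n,-d}\}.$$
By (9), Fatou's lemma and (2), the lower limit of the right-hand side is at least
$$E\bigg[R\,\frac{\min\{f_m,\ Af_d+Bf_{-d}\}(S)}{f_0(S)}\bigg]=\int\min\{f_m,\ Af_d+Bf_{-d}\}=1-\beta_d(m)+(A+B)\alpha.$$
Since $\limsup E_{n,\pm d}\phi_n\le\alpha$, it follows that $\limsup E_{n,m}\phi_n\le\beta_d(m)$. Let $d\downarrow\delta$ and use Remark 2.1 to obtain (4).

*Part* (ii). By (5) and the delta method, $n^{1/2}g(\hat\theta_n)$ satisfies (6). By consistency and continuity, $C(\alpha,\delta,\hat\sigma_n)=C+o_P(1)$, where $C=C(\alpha,\delta,\sigma)$. Since $P(|S|=C)=0$, (6) and (9) give
$$\phi_n^*L_{n,m}\Rightarrow1\{|S|\le C\}\,R\,\frac{f_m(S)}{f_0(S)}.$$
The limit has mean $\beta_\delta(m)$. Hence (8) and Fatou's lemma give $\liminf E_{n,m}\phi_n^*\ge\beta_\delta(m)$. The same argument for $1-\phi_n^*$ gives $\liminf E_{n,m}(1-\phi_n^*)\ge1-\beta_\delta(m)$. Together these prove (7), and Remark 2.2 gives the local level.

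Finally, under a fixed $\theta$ as in the statement, $\hat\theta_n\to\theta$ in probability. Hence $n^{1/2}|g(\hat\theta_n)|\to\infty$ in probability, while $\hat\sigma_n$ is bounded in probability. By Remark 2.1 the critical value is bounded in probability too, so the rejection probability tends to zero. This last step applies to any $T_n$ with $|T_n|\to\infty$. □

3.2. *Scope of the argument.* We first explain how the statement above corresponds to that in [9], and then note two by-products.

REMARK 3.1. The condition $\sigma>0$ is implicit in [9], where the bound involves division by $\sigma$. The assertion there that $\phi_n^*$ is pointwise asymptotically level $\alpha$ may refer to local null sequences or to fixed null points, and Theorem 3.1 covers both.

The fixed-point version necessarily requires an assumption at the point concerned. For example, in the $N(\theta,1)$ model with $g(\theta)=\theta$, the estimator $\bar X_n1\{|\bar X_n|\le1\}$ satisfies (5) at the only zero of $g$. Yet its test rejects with probability tending to one at $\theta=2$. Likewise, (6) must be understood as a condition at the zeros of $g$. Imposed at a point with $g(\theta_0)\neq0$, it would make the rejection probability there tend to $\beta_\delta(0)>\alpha$.

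REMARK 3.2. By (3), the limit of $L_{n,m}$ is unchanged if $\theta_{n,m}$ is replaced by $\theta_0+h_nn^{-1/2}$ with $h_n\to h$. Thus (7) holds uniformly on bounded sets of $h$. In particular, $\phi_n^*$ has asymptotic level $\alpha$ uniformly over the null points within $Mn^{-1/2}$ of $\theta_0$, for each $M$. Part (i) uses no more than this local level condition.

EXAMPLE 3.1 (*Multivariate normal mean*). The finite sample Theorem 2.1 of [9] was not needed above, but it also follows from Lemma 2.1. Let $X\sim N(\xi,\Sigma)$, with $\Sigma$ known and possibly singular, and let $\sigma^2=a^\top\Sigma a>0$. Consider a level $\alpha$ test $\phi$ of $|a^\top\xi|\ge\delta$, and fix an alternative $\xi$ with $m=a^\top\xi\in(-\delta,\delta)$.

Put $v=\Sigma a/\sigma^2$. Under the mean $\xi+(t-m)v$, the variable $S=a^\top X$ has density $f_t$. It is independent of $X-Sv$, whose law does not depend on $t$. The rejection probability is therefore $\int\psi f_t$, where $\psi(s)=E\phi(X-Sv+sv)\in[0,1]$. Taking $d=\delta$ in (2),
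$$1-\int\psi f_m+(A+B)\alpha\ \ge\ \int\big[(1-\psi)f_m+\psi(Af_\delta+Bf_{-\delta})\big]\ \ge\ 1-\beta_\delta(m)+(A+B)\alpha.$$
So the power of $\phi$ is at most $\beta_\delta(m)$. The test rejecting when $|a^\top X|<C(\alpha,\delta,\sigma)$ has exactly this power, and has level $\alpha$ by Remark 2.2. It is therefore UMP. With $\sigma$ estimated, this is essentially the procedure of Anderson and Hauck [1].
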